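\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\TC}{TC}
\renewcommand{\k}{\Bbbk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lie}{\mathbb{L}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\h}{\mathfrak{h}}
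\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bwedge}{{\textstyle\bigwedge}}

\begin{document}

\title[Koszul modules and holonomy]
{Koszul modules and holonomy Lie algebras:\\ a short proof of the comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suciu proved that the first Koszul module of a connected commutative
differential graded algebra $A$ with $\dim A^1<\infty$ is naturally
isomorphic to the infinitesimal Alexander invariant of its holonomy Lie
algebra. We give a short proof: both modules map to the first homology of
one Chevalley--Eilenberg complex, and a few lines show that each map is
bijective. No presentation of either module is used, and naturality is
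immediate. We also give direct proofs of two companion results, the
comparison with completed Alexander invariants and the tangent cone theorem
for resonance.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\renewcommand{\thesection}{\roman{section}}
\renewcommand{\theHsection}{intro.\arabic{section}}
\part*{Introduction}

\section{Setting and basic objects}

Let $\k$ be a field of characteristic $0$, and let $(A,d)$ be a commutative
differential graded $\k$-algebra (cdga) with $A^0=\k$ and
$\dim A^1<\infty$. Write $V=H^1(A)^\vee$ and $S=\Sym(V)$, and let
$\m\subset S$ be the ideal generated by $V$.

There are two ways of producing $S$-modules from $A$. The first is to twist
the differential by the universal degree-one cocycle. This gives a chain
complex $K_\bullet(A)$, whose homology groups $\B_i(A)$ are the \emph{Koszul
modules}. The second is to form the \emph{holonomy Lie algebra} $\h=\h(A)$
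and its \emph{infinitesimal Alexander invariant} $\B(\h)=\h'/\h''$. The
central theorem of Suciu's monograph \cite{Su} says that the two
constructions agree in degree one. Our purpose is to prove this theorem by a
shorter argument.

\section{Results and earlier work}

\subsection*{The first Koszul module and holonomy}

The main result is the following; see \cite[\S\S15.4--15.5]{Su}.

\begin{thm}[Suciu]\label{thm:A}
Let $A$ be a connected cdga with $\dim A^1<\infty$. There is an isomorphism
of $S$-modules
\[
\B_1(A)\cong\B(\h(A)),
\]
natural with respect to all morphisms of such cdgas.
\end{thm}

For cohomology rings of commutator-relators groups, this goes back to
Papadima and Suciu \cite[Prop.~9.3]{PS04}, whose argument depends on Chen's
computation \cite{Chen} for free groups. The general proof in \cite{Su}
chooses a splitting of $A^1$ and derives a block presentation of $\B_1(A)$.
It maps this presentation onto $\h'/\h''$ by means of a generation lemma,
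and it builds an auxiliary metabelian Lie algebra to obtain an inverse.
Morphisms do not preserve the splitting, so naturality takes a further
computation, with a correction term.

We dispense with all of these steps by placing a third module between the
two:
\[
\B_1(A)\longrightarrow H_1(\h;S)\longleftarrow \h'/\h''.
\]
The left arrow is bijective by the universal property of $\h$. The right
arrow is bijective because the classical Koszul complex is exact. These two
observations, Lemmas~\ref{lem:left} and~\ref{lem:right}, are the whole
proof. Each has classical antecedents, listed in Remark~\ref{rem:credit};
our contribution is to notice that together they suffice.

\subsection*{Alexander invariants and Chen ranks}

For a finitely generated group $G$, the Alexander invariant
$B_1(G;\k)=(G'/G'')\otimes\k$ is a module over $\Lambda=\k[G_\ab]$. Let $I$
be the augmentation ideal of $\Lambda$. Completions and associated graded
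modules are $I$-adic over $\Lambda$ and $\m$-adic over $S$. The
group-theoretic counterpart of Theorem~\ref{thm:A} is proved in
\cite[\S20.1]{Su}.

\begin{thm}[Suciu]\label{thm:B}
Let $G$ be a finitely generated group with a connected, $1$-finite $1$-model
$A$. Then:
\begin{enumerate}
\item $\widehat{B_1(G;\k)}\cong\widehat{\B_1(A)}$ as filtered modules over
$\widehat\Lambda\cong\hS$.
\item $\gr B_1(G;\k)\cong\gr\B_1(A)$ as graded $S$-modules.
\item The Chen ranks satisfy $\theta_n(G)=\theta_n(A)$ for all $n\ge1$, and
\[
\sum_{n\ge0}\theta_{n+2}(G)\,t^n=\Hilb(\gr\B_1(A),t).
\]
\end{enumerate}
\end{thm}

The original proof passes through the Malcev Lie algebra of $G$, using
\cite[Prop.~5.4]{DPS} and \cite[Cor.~5.8]{PS19}. We use instead one explicit
integration map on the universal abelian cover. The strategy is that of
Dimca and Papadima \cite{DP}, specialized to coefficients for which each
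step has a short direct proof. It applies to the higher Alexander invariants
as well (Theorem~\ref{thm:space}), without the weight and degeneration
hypotheses of \cite[\S18.6]{Su}.

\subsection*{Resonance and tangent cones}

The complex $K_\bullet(A)$ also determines jump loci $\RR^{i,s}(A)$ and
support loci $\RR_{i,s}(A)$ in $H^1(A)$. Their structure at the origin is
described in \cite[\S\S10.1--10.2]{Su}.

\begin{thm}[Budur--Rubi\'o, Suciu]\label{thm:C}
Let $\k$ be algebraically closed, let $A$ be a connected, $q$-finite cdga,
and put $H=(H^*(A),0)$. For $i\le q$ and $s\ge1$:
\begin{enumerate}
\item $\TC_0\RR^{i,s}(A)\subseteq\RR^{i,s}(H)$.
\item $\TC_0\RR_{i,1}(A)\subseteq\RR_{i,1}(H)$.
\item If $A$ is $q$-formal, then $\RR^{i,s}(A)$ and $\RR_{i,s}(A)$ have the
same germs at $0$ as $\RR^{i,s}(H)$ and $\RR_{i,s}(H)$, respectively, and
the latter loci are their tangent cones.
\end{enumerate}
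\end{thm}

Budur and Rubi\'o \cite{BR} proved (1) for finite-dimensional cdgas by means
of $L_\infty$ pairs. In \cite{Su}, part (1) is proved by Gaussian
elimination, after Libgober \cite{Li}, and part (2) by a spectral sequence.
We deduce both from a single one-parameter family of complexes. In (3) we do
not need the assumption, made in \cite{Su}, that the terms of the formality
zig-zag are $q$-finite.

\section{Outline}

Section~\ref{sec:holo} contains the complete proof of Theorem~\ref{thm:A}
and can be read on its own. Sections~\ref{sec:alex} and~\ref{sec:tc} treat
Theorems~\ref{thm:B} and~\ref{thm:C}. No result of \cite{Su} is used. The
spectral sequences and geometric applications in that work are not discussed
here.

\medskip
\noindent\textbf{Background.}
Theorem~\ref{thm:A} needs one standard result: the Koszul complex
$S\otimes\bwedge^\bullet V$ is exact in positive degrees \cite[\S4.5]{We}.
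The later sections use three more. The first is Baer's criterion for
injectivity \cite[\S2.3]{We}. The second is that adic completion of finitely
generated modules over a Noetherian ring $R$ is exact and equals
$-\otimes_R\widehat R$ \cite[Thm.~7.2]{Ei}. The third is Sullivan's de Rham
theorem: integration is a natural quasi-isomorphism from the polynomial
forms on a space to its singular cochains \cite{Sul}, \cite[\S10]{FHT}.
Unadorned tensor products and duals are over $\k$.

\setcounter{section}{0}
\renewcommand{\thesection}{\arabic{section}}
\renewcommand{\theHsection}{\arabic{section}}
\numberwithin{equation}{section}

\section{The first Koszul module and the holonomy Lie algebra}
\label{sec:holo}

We recall the definitions, introduce the intermediate complex, and prove
Theorem~\ref{thm:A}. Throughout this section, $A$ is connected and
$\dim A^1<\infty$.

\subsection{Koszul complexes and holonomy}

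Put $A_i=(A^i)^\vee$. Since $A^0=\k$, the space $H^1(A)$ is the kernel of
$d$ on $A^1$. Let $e_1,\dots,e_n$ be a basis of it, with dual basis
$x_1,\dots,x_n$ of $V$. The \emph{Koszul chain complex} has terms
$K_i(A)=S\otimes A_i$ and $S$-linear differential
\begin{equation}\label{eq:koszul}
\partial^A(1\otimes\xi)=1\otimes(\xi\circ d)
+\sum_j x_j\otimes\xi(e_j\cdot{-}).
\end{equation}
By definition, $\B_i(A)=H_i(K_\bullet(A))$.

For $a\in A_1$, let $\bar a=\sum_j a(e_j)x_j\in V$ be its restriction to
$H^1(A)$. For $\xi\in A_2$, put $c=\xi\circ d\in A_1$, and let
$\sum_l a_l\wedge b_l\in\bwedge^2A_1$ be the image of $\xi$ under the
transpose of the multiplication. This means that
\[
\xi(\alpha\beta)=\sum_l\bigl(a_l(\alpha)b_l(\beta)-b_l(\alpha)a_l(\beta)\bigr)
\qquad(\alpha,\beta\in A^1).
\]
In degrees $1$ and $2$, formula \eqref{eq:koszul} then reads
\begin{equation}\label{eq:low}
\partial^A_1(1\otimes a)=\bar a,\qquad
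\partial^A_2(1\otimes\xi)=1\otimes c
+\sum_l(\bar a_l\otimes b_l-\bar b_l\otimes a_l).
\end{equation}

The \emph{holonomy Lie algebra} $\h=\h(A)$ is the quotient of the free Lie
algebra $\Lie(A_1)$ by the ideal generated by the elements
\[
r_\xi=c+\sum_l[a_l,b_l]\qquad(\xi\in A_2).
\]
Let $\iota\colon A_1\to\h$ be the canonical map. The functionals
$\xi\circ d$ are exactly those that vanish on $H^1(A)$, so $\h/\h'=V$. We
write $u\mapsto\bar u$ for the projection $\h\to V$; thus
$\overline{\iota a}=\bar a$. The $S$-module structure on
$\B(\h)=\h'/\h''$ is given by $\bar u\cdot w=[u,w]\bmod\h''$.

\subsection{The Chevalley--Eilenberg complex}

Let $\h$ act on $S$ through multiplication by $V$, and let
$C_\bullet(\h)=S\otimes\bwedge^\bullet\h$ be the corresponding
Chevalley--Eilenberg chain complex \cite[\S7.7]{We}. We need only its first
three differentials, the $S$-linear maps
\begin{align*}
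\partial^\h_1(1\otimes u)&=\bar u,\\
\partial^\h_2(1\otimes u\wedge v)&=\bar u\otimes v-\bar v\otimes u-1\otimes[u,v],\\
\partial^\h_3(1\otimes u\wedge v\wedge w)&=
\sum_{\mathrm{cyclic}}\bigl(\bar u\otimes v\wedge w-1\otimes[u,v]\wedge w\bigr).
\end{align*}
Its first homology is denoted by $H_1(\h;S)$.

\subsection{The comparison}

We compare this module first with $\B_1(A)$ and then with $\B(\h)$.

\begin{lemma}\label{lem:left}
The map $1\otimes\iota\colon S\otimes A_1\to S\otimes\h$ induces an
isomorphism of $S$-modules $\B_1(A)\to H_1(\h;S)$.
\end{lemma}

\begin{proof}
Let $N$ be an $S$-module. Let $N\rtimes V$ be the Lie algebra $N\oplus V$
with bracket $[(y,x),(y',x')]=(xy'-x'y,0)$. An element of
$\Hom_S(\coker\partial^\h_2,N)$ is a linear map $f\colon\h\to N$ with
$f([u,v])=\bar uf(v)-\bar vf(u)$. Equivalently, $u\mapsto(f(u),\bar u)$ is a
Lie morphism $\h\to N\rtimes V$.

Now let $f_0\colon A_1\to N$ be any linear map. The Lie morphism
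$\Lie(A_1)\to N\rtimes V$ given by $a\mapsto(f_0(a),\bar a)$ sends $r_\xi$ to
\[
\Bigl(f_0(c)+\sum_l\bigl(\bar a_lf_0(b_l)-\bar b_lf_0(a_l)\bigr),\ 0\Bigr).
\]
By \eqref{eq:low}, it factors through $\h$ exactly when the $S$-linear
extension of $f_0$ kills $\im\partial^A_2$. So $f\mapsto f\circ\iota$ is a
bijection
\[
\Hom_S(\coker\partial^\h_2,N)\longrightarrow\Hom_S(\coker\partial^A_2,N),
\]
natural in $N$. By Yoneda's lemma, $1\otimes\iota$ induces an isomorphism
$\coker\partial^A_2\to\coker\partial^\h_2$. This isomorphism commutes with
the maps $\partial_1$ to $S$, whose kernels are $\B_1(A)$ and $H_1(\h;S)$.
\end{proof}

\begin{lemma}\label{lem:right}
The map $w\mapsto1\otimes w$ induces an isomorphism of $S$-modules
$\h'/\h''\to H_1(\h;S)$.
\end{lemma}

\begin{proof}
The projection $\h\to V$ gives a short exact sequence of complexes
\[
0\longrightarrow Q_\bullet\longrightarrow C_\bullet(\h)\longrightarrow
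S\otimes\bwedge^\bullet V\longrightarrow0 .
\]
The quotient is the classical Koszul complex, which is exact in degrees $1$
and $2$. Hence $H_1(Q_\bullet)\to H_1(\h;S)$ is an isomorphism. We have
$Q_0=0$, $Q_1=S\otimes\h'$ and $Q_2=S\otimes(\h\wedge\h')$. So
$H_1(Q_\bullet)$ is the $S$-module $S\otimes\h'$ modulo the relations
\[
\bar u\otimes w=1\otimes[u,w]\qquad(u\in\h,\ w\in\h').
\]
These relations show that $w\mapsto1\otimes w$ kills $\h''$ and defines an
$S$-linear map $\h'/\h''\to H_1(Q_\bullet)$. Its inverse is
$s\otimes w\mapsto s\cdot w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The two lemmas give $\B_1(A)\cong H_1(\h;S)\cong\B(\h)$. The transpose of a
cdga morphism $A\to A'$ induces maps from the objects $S$, $K_\bullet$,
$\h$ and $C_\bullet(\h)$ of $A'$ to those of $A$. These maps commute with
$1\otimes\iota$ and with $w\mapsto1\otimes w$, so the isomorphism is
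natural.
\end{proof}

\begin{remark}\label{rem:explicit}
In $H_1(\h;S)$ we have $1\otimes[u,v]=\bar u\otimes v-\bar v\otimes u$.
Our isomorphism therefore sends the cycle $\bar a\otimes b-\bar b\otimes a$
to $[\iota a,\iota b]$, and it sends $1\otimes c$ to $\iota c$ when
$\bar c=0$. It is thus the same map as the one in \cite[\S15.4]{Su}.
\end{remark}

\begin{remark}\label{rem:credit}
Lemma~\ref{lem:left} is a form of Fox calculus for Lie algebras. The use of
$N\rtimes V$ is the device behind the Magnus--\v{S}mel'kin embedding
\cite{Sh}, and it appears for free Lie algebras in \cite[\S15.3]{Su}. The
relation between twisted cocycles of $A$ and representations of $\h(A)$ is
developed in \cite{MPPS}. Lemma~\ref{lem:right} is a special case of the
five-term exact sequence of a Lie algebra extension, or of Shapiro's lemma;
see \cite[Ch.~VII]{HS} and \cite[Ch.~7]{We}. Those results are usually
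derived from the Poincar\'e--Birkhoff--Witt theorem, which the direct proof
above avoids.
\end{remark}

\subsection{Holonomy Chen ranks}

The \emph{holonomy Chen rank} $\theta_n(A)$ is the dimension of
$\gamma_n/\gamma_{n+1}$, where $\gamma_\bullet$ is the lower central series
of $\h/\h''$.

\begin{corollary}\label{cor:chen}
We have $\theta_1(A)=\dim V$ and $\theta_{n+2}(A)=\dim\gr_n\B_1(A)$ for
$n\ge0$.
\end{corollary}

\begin{proof}
The space $V$ acts on $\B(\h)$ by brackets, so
$\gamma_{n+2}=\m^n\B(\h)$. Now apply Theorem~\ref{thm:A}.
\end{proof}

\section{Completed Alexander invariants and Chen ranks}
\label{sec:alex}

We now prove Theorem~\ref{thm:B}. Both completed modules are dual to
cohomology groups with coefficients in one torsion module, and integration
identifies these groups.

Fix $q\ge1$. A cochain map is a \emph{$q$-quasi-isomorphism} if it is
bijective on $H^{\le q}$ and injective on $H^{q+1}$. Equivalently, its
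mapping cone has no cohomology in degrees $\le q$. A cdga $A$ is
\emph{$q$-finite} if $\dim A^{\le q}<\infty$. It is \emph{$q$-formal} if a
zig-zag of $q$-quasi-isomorphisms of cdgas joins it to $(H^*(A),0)$. It is a
\emph{$q$-model} of a space $X$ if such a zig-zag joins it to Sullivan's
algebra $A_{\mathrm{PL}}(X)\otimes_\Q\k$. A model of a group $G$ is a model
of a $K(G,1)$.

\subsection{Cohomology with torsion coefficients}

Let $N$ be an \emph{$\m$-torsion} $S$-module, that is, the union of its
submodules $N_r=\{y:\m^ry=0\}$. Such a module is also an $\hS$-module. For a
cdga $\Omega$, not necessarily connected, and a cocycle
$\omega\in\Omega^1\otimes V$, put
\[
H^i_\omega(\Omega;N)=H^i(\Omega\otimes N,\ d+\omega),
\]
where $\omega$ acts by left multiplication on both factors.

\begin{lemma}\label{lem:invariance}
Up to isomorphism, the $\hS$-module $H^i_\omega(\Omega;N)$ depends only on
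the cohomology class of $\omega$. A $q$-quasi-isomorphism of cdgas
$\varphi\colon\Omega\to\Omega'$ induces isomorphisms
$H^i_\omega(\Omega;N)\cong H^i_{\varphi(\omega)}(\Omega';N)$ for $i\le q$.
\end{lemma}

\begin{proof}
An element $F\in\Omega^0\otimes V$ acts locally nilpotently on
$\Omega\otimes N$, so $e^F$ is an automorphism. The Leibniz rule gives
\begin{equation}\label{eq:gauge}
(d+\omega)\circ e^F=e^F\circ(d+\omega+dF),
\end{equation}
which proves the first claim. For the second, filter the cone of
$\varphi\otimes1$ by means of the $N_r$. Since $V$ kills $N_r/N_{r-1}$, each
graded piece is a direct sum of copies of the cone of $\varphi$. Vanishing
of $H^{\le q}$ passes to extensions and to increasing unions.
\end{proof}

When $V$ is identified with $H^1(\Omega)^\vee$, we take for $\omega$ any
representative of the identity tensor in $H^1(\Omega)\otimes V$, and write
$H^i(\Omega;N)$. By the lemma, for $i\le q$ this module is constant along
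zig-zags of $q$-quasi-isomorphisms.

\subsection{Completion by duality}

Let $T$ be the union of the $S$-modules $T_r=(S/\m^r)^\vee$. The next lemma
is the part of Matlis duality \cite{Mat} that we need.

\begin{lemma}\label{lem:dual}
Let $R$ be a commutative Noetherian $\k$-algebra with an ideal $I$ and
compatible algebra isomorphisms $R/I^r\cong S/\m^r$, through which $R$ acts
on $T$. Let $P_\bullet$ be a chain complex of $R$-modules with
$H_i(P_\bullet)$ finitely generated. Then, as $\hS$-modules,
\[
H^i\bigl(\Hom_R(P_\bullet,T)\bigr)^\vee\cong\widehat{H_i(P_\bullet)}.
\]
\end{lemma}

\begin{proof}
If $M$ is finitely generated, then $\Hom_R(M,T)$ is the union of the
finite-dimensional spaces $\Hom_R(M,T_r)=(M/I^rM)^\vee$. Hence
$\Hom_R(M,T)^\vee=\widehat M$. Completion is exact, so $\Hom_R(-,T)$ is
exact on finitely generated modules. By Baer's criterion $T$ is injective,
and therefore $H^i(\Hom_R(P_\bullet,T))=\Hom_R(H_i(P_\bullet),T)$.
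\end{proof}

\begin{corollary}\label{cor:dual}
Let $A$ be connected and $q$-finite, and let $i\le q$. Let
$J\subseteq\hS$ be an ideal, and let $N\subseteq T$ be the submodule of
elements killed by $J$. Then
\[
H^i(A;N)^\vee\cong H_i\bigl(K_\bullet(A)\otimes_S\hS/J\bigr).
\]
In particular, $H^i(A;T)^\vee\cong\widehat{\B_i(A)}$.
\end{corollary}

\begin{proof}
By \eqref{eq:koszul}, the pairing of $A^j$ with $A_j$ gives a cochain map
\[
(A\otimes N,\ d+\omega)\longrightarrow\Hom_S(K_\bullet(A),N)
=\Hom_{\hS}\bigl(K_\bullet(A)\otimes_S\hS/J,\ T\bigr).
\]
It is bijective in degrees $\le q$ and injective in degree $q+1$, so it is
bijective on $H^i$. Apply Lemma~\ref{lem:dual} to $R=\hS$, over which
finitely generated modules are complete. For the last claim, take $J=0$ and
use the flatness of $\hS$ over $S$.
\end{proof}

\subsection{Integration on the universal abelian cover}

Let $X$ be a connected CW-complex with finite $q$-skeleton. Put
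$G=\pi_1(X)$, $V=H_1(X;\k)$ and $\Lambda=\k[G_\ab]$, and let
$\pi\colon Y\to X$ be the universal abelian cover. Its singular chain
complex $C_\bullet(Y)$ over $\k$ is free over $\Lambda$. It is
$\Lambda$-chain homotopy equivalent to the cellular complex, whose terms of
degree $\le q$ are finitely generated. So the \emph{Alexander invariants}
$B_i(X;\k)=H_i(Y;\k)$ are finitely generated for $i\le q$.

Write $\bar g\in V$ for the class of $g\in G_\ab$. The rule
$g\mapsto e^{\bar g}$ gives isomorphisms $\Lambda/I^r\cong S/\m^r$. Indeed,
if $g^l=1$ with $l\ge1$, then $g-1$ is killed by $1+g+\dots+g^{l-1}$, which
is a unit modulo $I^r$; so $g=1$ in $\Lambda/I^r$. Thus $\Lambda/I^r$ is the
truncated polynomial ring on the elements $g_j-1$, where the $g_j$ form a
basis of $G_\ab$ modulo torsion. Finally,
$e^{\bar g_j}-1\equiv\bar g_j\bmod\m^2$.

Let $\Omega(-)$ denote polynomial forms with coefficients in $\k$.

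\begin{lemma}\label{lem:derham}
For $i\le q$ there is an isomorphism of $\hS$-modules
\[
H^i(\Omega(X);T)\cong H^i\bigl(\Hom_\Lambda(C_\bullet(Y),T)\bigr).
\]
\end{lemma}

\begin{proof}
Since $\pi_1(Y)=G'$, the map $\pi^*$ vanishes on $H^1(X;\k)$. So
$\pi^*\omega=dF$ for some $F\in\Omega^0(Y)\otimes V$. For a deck
transformation $g$, the function $g^*F-F$ is closed, hence constant. Its
value is the integral of $\omega$ over a loop representing $g$, which is
$\bar g$. Define
\[
\rho_r\colon\Omega(X)\otimes T_r\longrightarrow\Hom_\Lambda(C_\bullet(Y),T_r),
\qquad \rho_r(\alpha)(\sigma)=\int_\sigma e^F\,\pi^*\alpha .
\]
Each $\rho_r(\alpha)$ is $\Lambda$-linear because
$g^*e^F=e^{\bar g}e^F$. The map $\rho_r$ is $S$-linear. It is a cochain map
for $d+\omega$, by \eqref{eq:gauge} and Stokes' formula.

On the finite-dimensional quotient $T_r/T_{r-1}$, the space $V$ acts as
zero. With these coefficients the induced map is ordinary integration on
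$X$, which is a quasi-isomorphism. By induction and the five lemma, every
$\rho_r$ is a quasi-isomorphism.

Now take the direct limit over $r$. On the left we obtain
$H^i(\Omega(X);T)$. On the right we may use cellular chains. For these, the
map $\varinjlim\Hom_\Lambda(C_j,T_r)\to\Hom_\Lambda(C_j,T)$ is bijective for
$j\le q$ and injective for $j=q+1$, so it is bijective on $H^i$.
\end{proof}

\begin{theorem}\label{thm:space}
Let $X$ be a connected CW-complex with finite $q$-skeleton, and let $A$ be a
connected, $q$-finite $q$-model of $X$. Then, for all $i\le q$,
\[
\widehat{B_i(X;\k)}\cong\widehat{\B_i(A)}
\]
as filtered modules over $\widehat\Lambda\cong\hS$. Hence
$\gr B_i(X;\k)\cong\gr\B_i(A)$.
\end{theorem}

\begin{proof}
The map $H^j(X;\Q)\otimes_\Q\k\to H^j(X;\k)$ is injective for all $j$ and
bijective for $j\le q$. So $A_{\mathrm{PL}}(X)\otimes_\Q\k\to\Omega(X)$ is a
$q$-quasi-isomorphism, and a zig-zag of such maps joins $A$ to $\Omega(X)$.
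Corollary~\ref{cor:dual} and Lemmas~\ref{lem:invariance}, \ref{lem:derham}
and~\ref{lem:dual} give, in this order,
\begin{align*}
\widehat{\B_i(A)}&\cong H^i(A;T)^\vee\cong H^i(\Omega(X);T)^\vee\\
&\cong H^i\bigl(\Hom_\Lambda(C_\bullet(Y),T)\bigr)^\vee
\cong\widehat{B_i(X;\k)}.
\end{align*}
Both ends are completions of finitely generated modules, so they are
filtered by the powers of the maximal ideal of $\hS$. An $\hS$-linear
isomorphism preserves these filtrations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take for $X$ a $K(G,1)$ with finite $1$-skeleton. Then
$B_1(X;\k)=B_1(G;\k)$, and Theorem~\ref{thm:space} gives (1) and (2).

The Chen rank $\theta_n(G)$ is the rank of the $n$-th lower central quotient
of $G/G''$. For $g\in G$ and $b\in G'/G''$, the commutator $[g,b]$ equals
$(g-1)b$. Hence $\gamma_{n+2}(G/G'')=I_\Z^n\,(G'/G'')$, where $I_\Z$ is the
augmentation ideal of $\Z[G_\ab]$; this is Massey's observation \cite{Mas}.
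It follows that $\theta_{n+2}(G)=\dim\gr_nB_1(G;\k)$, while
$\theta_1(G)=\dim V$. Now (2) and Corollary~\ref{cor:chen} give (3).
\end{proof}

\begin{remark}
Lemmas~\ref{lem:invariance} and~\ref{lem:derham} are abelian versions of two
tools used in \cite{DP} over $\mathbb R$ and $\mathbb C$: the invariance of
Aomoto cohomology with Artinian coefficients, and the twisted de Rham
theorem of Sullivan and G\'omez Tato. Elduque and Herrad\'on Cueto \cite{EH}
use forms twisted by dual truncated coefficients of this kind to study the
homology of abelian covers of algebraic varieties.
\end{remark}

\section{Resonance loci and their tangent cones}
\label{sec:tc}

It remains to prove Theorem~\ref{thm:C}. We obtain the two inclusions by
degenerating $K_\bullet(A)$ to $K_\bullet(H)$, and the statement on germs
from Corollary~\ref{cor:dual}. In this section $\k$ is algebraically closed,
$A$ is connected and $q$-finite, $H=(H^*(A),0)$, and $i\le q$.

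\subsection{Jump loci and support loci}

For a complex $K_\bullet$ of free modules, with $K_i$ of finite rank $r_i$,
let $J^{i,s}(K_\bullet)$ be the ideal of minors of size $r_i-s+1$ of the
block diagonal matrix $\partial_i\oplus\partial_{i+1}$. A prime $\p$, with
residue field $\kappa(\p)$, contains this ideal exactly when
$\dim H_i(K_\bullet\otimes\kappa(\p))\ge s$. The ideal commutes with base
change. It is unchanged by adding a \emph{trivial} complex, that is, a
finite sum of two-term complexes whose differential is the identity of a
free module of rank one. The resonance loci of $A$ are
\[
\RR^{i,s}(A)=\bV\bigl(J^{i,s}(K_\bullet(A))\bigr),\qquad
\RR_{i,s}(A)=\bV\bigl(\Ann\bwedge^s\B_i(A)\bigr).
\]

For an ideal $\fa\subseteq S$, the \emph{germ} of $\bV(\fa)$ at $0$ is
$\bV(\fa\hS)$. Its \emph{tangent cone} is $\TC_0\bV(\fa)=\bV(\In\fa)$, where
$\In\fa$ is generated by the lowest-degree forms of the elements of $\fa$.
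We have $\In(\fa\hS)=\In\fa$, and taking lowest-degree forms commutes with
powers. So the germ, as a set, determines the tangent cone as a set.

\subsection{A one-parameter degeneration}

The following construction combines the deformation to the normal cone
\cite[Ch.~5]{Fu} with the d\'ecalage of Deligne and Berthelot--Ogus
\cite[\S8]{BO}.

\begin{proposition}\label{prop:family}
If $\dim A<\infty$, there is a complex $K^\eps_\bullet$ of finitely
generated free $S[\eps]$-modules with the following properties.
\begin{enumerate}
\item $K^\eps_\bullet[\eps^{-1}]$ is isomorphic to the base change of
$K_\bullet(A)$ along the flat map $S\to S[\eps^{\pm1}]$,
$x_j\mapsto\eps x_j$.
\item $K^\eps_\bullet/\eps K^\eps_\bullet$ is the direct sum of
$K_\bullet(H)$ and a trivial complex.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\omega=\sum_je_j\otimes x_j$, $Z=\ker d$ and $D=\im d$. Multiplication
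by $\omega$ preserves $Z\otimes S$ and $D\otimes S$. Choose a graded
complement $U$ of $Z$ in $A$, with projections $\pi_Z$ and $\pi_U$. Define
an $S[\eps]$-linear operator on $A\otimes S[\eps]$ by
\[
\delta z=\omega z\quad(z\in Z),\qquad
\delta u=du+\pi_U(\omega u)+\eps\,\pi_Z(\omega u)\quad(u\in U).
\]
Let $\tau$ be multiplication by $\eps^p$ on $Z^p$ and by $\eps^{p+1}$ on
$U^p$. Then $\tau\delta=(d+\eps\omega)\tau$. Hence $\delta^2=0$, and the
$S[\eps]$-dual complex $K^\eps_\bullet$ satisfies (1).

Now set $\eps=0$. Then $(D\oplus U)\otimes S$ is a subcomplex, with quotient
$(H\otimes S,\omega)$. The map $d\colon U\to D$ is bijective, and
$\delta u-du\in U\otimes S$. So $\delta$ is injective on $U\otimes S$, and
the subcomplex equals $(U\otimes S)\oplus\delta(U\otimes S)$. It is
therefore trivial. A contractible subcomplex that splits off in each degree
splits off as a complex. Dualizing gives (2).
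\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}, parts (1) and (2)]
Let $W\subseteq A^{q+1}$ be spanned by $dA^q$ and the products
$A^jA^{q+1-j}$ with $1\le j\le q$. Replace $A$ by the sub-cdga
$A^{\le q}\oplus W$ of $A/A^{>q+1}$. For both $K_\bullet(A)$ and
$K_\bullet(H)$, this changes neither the part of degree $\le q$ nor the
image of $\partial_{q+1}$. The loci are thus unchanged, and we may assume
that $\dim A<\infty$.

For an ideal $\fa\subseteq S$, let $\fa_\eps\subseteq S[\eps^{\pm1}]$ be the
ideal generated by all $f(\eps x)$ with $f\in\fa$. We claim that
\begin{equation}\label{eq:initial}
\Phi(x,\eps)\in S[\eps]\cap\fa_\eps
\quad\Longrightarrow\quad\Phi(x,0)\in\In\fa .
\end{equation}
Write $\Phi=\sum\Phi_{m,l}\,\eps^l$ with $\Phi_{m,l}\in S$ homogeneous of
degree $m$. All coefficients of the Laurent polynomial $\Phi(x/\eps,\eps)$
lie in $\fa$. The coefficient of $\eps^{-m}$ is
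$\Phi_{m,0}+\Phi_{m+1,1}+\cdots$. So each $\Phi_{m,0}$ lies in $\In\fa$, as
claimed.

For (1), take $\fa=J^{i,s}(K_\bullet(A))$. By
Proposition~\ref{prop:family}, the ideal $J^{i,s}(K^\eps_\bullet)$ lies in
$\fa_\eps$ and specializes to $J^{i,s}(K_\bullet(H))$ at $\eps=0$. Thus
$J^{i,s}(K_\bullet(H))\subseteq\In\fa$, which is (1) at the level of
schemes.

For (2), take $\fa=\Ann\B_i(A)$ and $M=H_i(K^\eps_\bullet)$. By flat base
change, the annihilator of $M[\eps^{-1}]$ is $\fa_\eps$. Hence
$\Ann M\subseteq\fa_\eps$, and \eqref{eq:initial} gives
\[
\bV(\In\fa)\subseteq\Supp M\cap\{\eps=0\}=\Supp(M/\eps M).
\]
The long exact sequence for multiplication by $\eps$ embeds $M/\eps M$ in
$H_i(K^\eps_\bullet/\eps K^\eps_\bullet)=\B_i(H)$. So
$\Supp(M/\eps M)\subseteq\RR_{i,1}(H)$.
\end{proof}

\subsection{Germs and formality}

The last part of the theorem follows from the invariance proved in
Section~\ref{sec:alex}.

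\begin{proof}[Proof of Theorem~\ref{thm:C}, part (3)]
Take a zig-zag of $q$-quasi-isomorphisms from $A$ to $H$. Passing to
cohomology turns it into such a zig-zag from $H$ to $H$. After appending the
reverse of the latter, we may assume that the zig-zag induces the identity
on $H^1$. Lemma~\ref{lem:invariance} and Corollary~\ref{cor:dual} then give
isomorphisms of $\hS$-modules
\[
H_i\bigl(K_\bullet(A)\otimes_S\hS/J\bigr)\cong
H_i\bigl(K_\bullet(H)\otimes_S\hS/J\bigr)
\]
for every ideal $J\subseteq\hS$.

First let $J=\p$ be prime, and localize at $\p$. We find that
$K_\bullet(A)\otimes_S\kappa(\p)$ and $K_\bullet(H)\otimes_S\kappa(\p)$ have
$i$-th homology of the same dimension. So the germs of the jump loci agree
as sets. Next let $J=0$, so that
$\widehat{\B_i(A)}\cong\widehat{\B_i(H)}$. Exterior powers and annihilators
of finitely generated modules commute with flat base change. So the germs of
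the support loci agree as schemes.

Finally, the differentials of $K_\bullet(H)$ are matrices of linear forms.
The loci of $H$ are therefore defined by homogeneous ideals, and each equals
its own tangent cone.
\end{proof}

\end{document}
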